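\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,pifont}

\title{Every connected first-countable space is a monotone open image of a connected metrizable space of dimension at most one
\footnote{Keywords\textup{:} open map, closed map, monotone map, connected space, first-countable space, Lashnev space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lemm}[teo]{Lemma}
\newtheorem{corr}[teo]{Corollary}
\newtheorem{ques}[teo]{Question}

\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}
\newtheorem{exam}[teo]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\maketitle
\begin{abstract}
We show that every connected first-countable space is a monotone open image of a connected metrizable space of dimension at most one and of the least possible weight. We also settle a question of Vlad Smolin: every connected Lashnev space is a continuous closed image of a connected metrizable space.
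\end{abstract}

\section{Introduction}

Tkachuk \cite{Tkach} asked whether connected sequential, Fr\'echet, and first-countable Tychonoff spaces are, respectively, quotient, hereditarily quotient, and open images of connected metrizable spaces. The following answers are known.

\begin{itemize}
    \item[\ding{164}\,] Fedeli and Le Donne \cite{Fed} settled the first two cases affirmatively.
    \item[\ding{164}\,] Banakh, Vovk, and W\'ojcik \cite{BVW1} represented every sequential space as a monotone quotient image of a complete metric space. For a first-countable functionally Hausdorff space $Z$ they found a one-dimensional complete domain and a monotone hereditarily quotient map \cite[Theorem 14]{BVW2}. That map is open at only one point of each fiber, and its domain has weight at least $|Z|$.
    \item[\ding{164}\,] Smolin \cite{Smol} settled the third case for all connected first-countable $T_1$ spaces $Z$, and his construction can be made to give connected fibers. Its domain has weight at least $\max\{2^{\aleph_0},|Z|\}$, so it is never separable. He asked whether connected Lashnev spaces have an analogous representation by closed maps.
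\end{itemize}

When connectedness is ignored, the classical construction of Ponomarev \cite{Pon} and Hanai \cite{Han} gives more: the domain is zero-dimensional, the weight is preserved, and a point-countable base yields separable fibers (see also \cite{Mich}). We show that connectedness can be added at the unavoidable cost of one dimension. For a connected first-countable space $Z$, with no separation axioms, Theorem \ref{main_theorem} gives a monotone open map from a connected metrizable space $M$ onto $Z$ with all of the following properties.

\begin{itemize}
    \item[\ding{43}\,] $\dim M\le 1$.
    \item[\ding{43}\,] The weight of $M$ is the least possible. If $Z$ is $T_0$, then it equals the weight of $Z$. In particular, every connected second-countable $T_0$ space is an open image of a connected subset of $\mathbb R^3$.
    \item[\ding{43}\,] If $Z$ is $T_0$ and has a point-countable base, then the fibers are separable.
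    \item[\ding{43}\,] If $Z$ is locally connected, then so is $M$.
    \item[\ding{43}\,] $M$ is completely metrizable, or path-connected, whenever $Z$ is a continuous open image of some metrizable space with that property.
\end{itemize}

Example \ref{comb} shows that path-connectedness of $Z$ itself is not enough for the last item. In Section 3 we answer Smolin's question affirmatively, again with a domain of dimension at most one.

The idea of the main proof is this. Ponomarev codes a point by a sequence of basic sets that forms a local base at it. We code the point by a nonnegative function on the base whose support is a local base at it. Two codes of the same point can then be deformed into each other. Allowing at most one positive rational value, in imitation of N\"obeling's universal curve, lowers the dimension to one and still leaves room for these deformations.

\section{The proof for open maps}

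Undefined terms are as in \cite{eng}. All spaces are nonempty, and separation axioms are assumed only where stated.

\begin{nota}\leavevmode
    \begin{itemize}
        \item[\ding{46}\,] $f[A]$ is the image of a set $A$ under $f$, and $\mathbb Q^+$ is the set of positive rationals;
        \item[\ding{46}\,] $w(X)$ is the least infinite cardinal $\kappa$ such that $X$ has a base of size at most $\kappa$;
        \item[\ding{46}\,] $[z]$ is the set of points that have the same open neighborhoods as $z$;
        \item[\ding{46}\,] a \emph{monotone} map is a continuous surjection with connected fibers.
    \end{itemize}
\end{nota}

We rely on three known facts.

\begin{itemize}
    \item[(F1)] Let $X$ be metrizable. If $X$ has a $\sigma$-discrete base of clopen sets, or is a countable union of closed subspaces of dimension at most $0$, then $\dim X\le 0$. Moreover, $\dim X\le 1$ if and only if $X$ is a union of two subspaces of dimension at most $0$. Passing to a subspace of $X$ does not raise the dimension \cite[Sections 7.2 and 7.3]{eng}.
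    \item[(F2)] The domain of a monotone quotient map onto a connected space is connected \cite[6.1.28]{eng}. Hence preimages of connected sets under monotone open maps are connected.
    \item[(F3)] A metrizable continuous open image of a completely metrizable space is completely metrizable \cite{Haus}, \cite[5.5.8]{eng}.
\end{itemize}

\begin{deff}
    For an infinite set $I$, let $c_0^+(I)$ be the set of all $u\colon I\to[0,\infty)$ such that $\{i: u(i)\ge\eps\}$ is finite for each $\eps>0$. We give it the metric $\|u-v\|=\sup_i|u(i)-v(i)|$ and write $O_\eps(u)$ for its open balls. The set $\supp u:=\{i: u(i)>0\}$ is countable. Put
    $$
        \mathsf N(I):=\{u\in c_0^+(I): u(i)\in\mathbb Q^+\text{ for at most one }i\in I\}.
    $$
    We call $u$ \emph{generic} if it takes no value in $\mathbb Q^+$.
\end{deff}

\begin{lemm}\label{main_lemma}
    Let $I$ be an infinite set, $u\in c_0^+(I)$, and $\eps>0$.
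    \begin{itemize}
        \item[1.] $\mathsf N(I)$ is completely metrizable and $w(\mathsf N(I))\le|I|$.
        \item[2.] $\dim\mathsf N(I)\le 1$.
        \item[3.] If $S\subseteq I$ is countable and contains $\{i: u(i)\ge\eps/2\}$, then there is a generic $v\in O_\eps(u)$ with $\supp v=S$.
        \item[4.] Any $v_0,v_1\in\mathsf N(I)\cap O_\eps(u)$ are joined by a path in $\mathsf N(I)\cap O_\eps(u)$ such that every point $x$ of the path satisfies
        $$
            \supp v_j\subseteq\supp x\subseteq\supp v_0\cup\supp v_1\quad\text{for some }j\in\{0,1\}.
        $$
    \end{itemize}
\end{lemm}

\begin{proof}
(1) The space $c_0^+(I)$ is complete, and the finitely supported rational-valued functions form a dense subset of size $|I|$. The complement of $\mathsf N(I)$ is the union, over $q,q'\in\mathbb Q^+$, of the sets
$$
    F_{q,q'}:=\{x\in c_0^+(I): x(i)=q\text{ and }x(j)=q'\text{ for some }i\ne j\}.
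$$
Suppose that $x_n\in F_{q,q'}$, as witnessed by $i_n,j_n$, and that $x_n\to x$. For large $n$ both indices lie in the finite set $\{i: x(i)\ge\min\{q,q'\}/2\}$. So one pair occurs infinitely often, and $x\in F_{q,q'}$. Thus each $F_{q,q'}$ is closed, and $\mathsf N(I)$ is a $G_\delta$-set.

(2) Let $N_0$ be the set of generic points, and for $q\in\mathbb Q^+$ let $N_q$ be the set of points of $\mathsf N(I)$ that take the value $q$. For each $x\in c_0^+(I)$ the set $x[I]\cup\{0\}$ is compact. In particular, if $x$ omits the value $q$, then so do all points near $x$. Hence $N_q$ is closed in $\mathsf N(I)$ for $q\in\mathbb Q^+$.

Let $X$ be $N_0$ or one of the sets $N_q$. There are arbitrarily small $r\in\mathbb Q^+$ such that no $x\in X$ takes a value in $\{r,2r,3r,\dots\}$: for $N_0$ every $r$ works, and for $N_q$ take $r=2q/(2n+1)$. For such $r$ and $x\in X$, the distance between $x[I]$ and $\{r,2r,\dots\}$ is positive. Therefore the function
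$$
    x\mapsto\langle\lfloor x(i)/r\rfloor: i\in I\rangle
$$
is locally constant on $X$. Its fibers partition $X$ into clopen sets of diameter at most $r$. So $X$ has a $\sigma$-discrete base of clopen sets. By (F1), both $N_0$ and $\bigcup_{q\in\mathbb Q^+}N_q$ have dimension at most $0$, and their union $\mathsf N(I)$ has dimension at most $1$.

(3) Let $F:=\{i: u(i)\ge\eps/2\}$. For $i\in F$ choose a positive irrational $v(i)$ with $|v(i)-u(i)|<\eps/2$. List $S\setminus F$ without repetitions as $i_0,i_1,\dots$, and choose an irrational $v(i_k)\in(0,2^{-k-1}\eps)$. Let $v$ vanish outside $S$. Then $\|v-u\|\le\eps/2$.

(4) Let $S:=\supp v_0\cup\supp v_1$. The point $(v_0+v_1)/2$ lies in $O_\eps(u)$ and has support $S$. Applying (3) to a small ball around it, we get a generic $y\in O_\eps(u)$ with support $S$. It suffices to join each $v\in\{v_0,v_1\}$ to $y$ in $\mathsf N(I)\cap O_\eps(u)$ through points whose supports lie between $\supp v$ and $S$.

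List $S$ without repetitions as $i_0,i_1,\dots$, starting with the index at which $v$ has a value in $\mathbb Q^+$, if there is one. Let $x_k$ agree with $y$ at $i_0,\dots,i_{k-1}$ and with $v$ elsewhere, so that $x_0=v$. Let $x$ be a point of the segment $[x_k,x_{k+1}]$. No coordinate of $x$ other than $x(i_k)$ belongs to $\mathbb Q^+$, so $x\in\mathsf N(I)$. Every $x(i)$ lies between $v(i)$ and $y(i)$, which gives
$$
    \supp v\subseteq\supp x\subseteq S\quad\text{and}\quad\|x-u\|\le\max\{\|v-u\|,\|y-u\|\}<\eps.
$$
If $S$ is finite, these segments form a path from $v$ to $y$. If $S$ is infinite, then $\|x-y\|\le\sup_{l\ge k}|v(i_l)-y(i_l)|$, and this bound tends to $0$ as $k\to\infty$. So we obtain a path by running through $[x_k,x_{k+1}]$ during the time interval $[1-2^{-k},1-2^{-k-1}]$ and sending $1$ to $y$.
\end{proof}

\begin{deff}
    A path in a space $Z$ is \emph{tame} if some countable family of open subsets of $Z$ contains a local base at every point of the path.
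\end{deff}

\begin{teo}\label{main_theorem}
    Let $Z$ be a first-countable space, $\mathcal B$ a base of $Z$, and $\lambda$ an infinite cardinal such that $|[z]|\le\lambda^{\aleph_0}$ for all $z\in Z$ \textup{(}if $Z$ is $T_0$, one may take $\lambda=\aleph_0$\textup{)}. Then there are a metrizable space $M$ and a monotone open map $f$ from $M$ onto $Z$ with the following properties.
    \begin{itemize}
        \item[1.] $\dim M\le 1$ and $w(M)\le|\mathcal B|+\lambda$.
        \item[2.] $w(f^{-1}(z))\le|\{B\in\mathcal B: z\in B\}|+\lambda$ for all $z\in Z$.
        \item[3.] If $Z$ is connected, then so is $M$. If $Z$ is locally connected, then so is $M$.
        \item[4.] If $Z$ is a continuous open image of a completely metrizable space, then $M$ is completely metrizable.
        \item[5.] If any two points of $Z$ are joined by a tame path, then $M$ is path-connected.
    \end{itemize}
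\end{teo}

\begin{proof}
Let $J$ be a copy, disjoint from $\mathcal B$, of the tree of finite sequences in $\lambda$. We use it only to tell apart points with the same neighborhoods. The tree has $\lambda^{\aleph_0}$ branches; they are countably infinite, and any two have finite intersection. So we can assign a branch $A_z\subseteq J$ to each $z\in Z$ in such a way that distinct points of one class $[z]$ get distinct branches.

Let $I:=\mathcal B\cup J$, and write $\mathcal B(u):=\mathcal B\cap\supp u$. For $z\in Z$ put
$$
    M_z:=\{u\in\mathsf N(I):\mathcal B(u)\text{ is a local base at }z\},
$$
$$
    M_z^*:=\{u\in M_z:(J\cap\supp u)\mathbin{\triangle}A_z\text{ is finite}\},
$$
and let $M:=\bigcup_{z\in Z}M_z$. We have $M_y=M_z$ if $y\in[z]$, and $M_y\cap M_z=\varnothing$ otherwise. Consequently the sets $M_z^*$ are pairwise disjoint, and we can choose a function $f\colon M\to Z$ such that
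\begin{equation}\label{sandwich}
    M_z^*\subseteq f^{-1}(z)\subseteq M_z\quad\text{for all }z\in Z.
\end{equation}
(If $Z$ is $T_0$, this forces $f^{-1}(z)=M_z$.)

The function $f$ is continuous. Indeed, if $U$ is a neighborhood of $f(u)$, then some $B\in\mathcal B(u)$ is contained in $U$. The set $\{v\in M: v(B)>0\}$ is a neighborhood of $u$, and $f$ maps it into $B$.

Next we show that for all $u\in c_0^+(I)$, $\eps>0$, and $y\in Z$,
\begin{equation}\label{approx}
    \text{if $y\in B$ for each $B\in\mathcal B$ with $u(B)\ge\eps/2$, then }O_\eps(u)\cap M_y^*\ne\varnothing.
\end{equation}
Let $F$ be the finite set $\{i: u(i)\ge\eps/2\}$, and choose a countable local base $\mathcal B_y\subseteq\mathcal B$ at $y$. By Lemma \ref{main_lemma}.3, there is a generic $v\in O_\eps(u)$ with $\supp v=F\cup\mathcal B_y\cup A_y$. This $v$ belongs to $M_y^*$.

Taking $u=0$ in (\ref{approx}), we see that $f$ is onto. Taking $u\in M_y$, we see that
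\begin{equation}\label{dense}
    M_y^*\text{ is dense in }M_y.
\end{equation}
Finally, for $u\in M$ the intersection of the finite family $\{B\in\mathcal B: u(B)\ge\eps/2\}$ (understood as $Z$ if the family is empty) is a neighborhood of $f(u)$. By (\ref{approx}) it is contained in $f[M\cap O_\eps(u)]$. Hence $f$ is open.

Now let $O$ be an open ball in $c_0^+(I)$. We claim that
\begin{equation}\label{paths}
    \text{any two points of $M_z\cap O$ (of $M_z^*\cap O$) are joined by a path in that set.}
\end{equation}
Let $v_0,v_1\in M_z\cap O$, and let $x$ lie on the path given by Lemma \ref{main_lemma}.4. Then $\mathcal B(x)$ contains a local base at $z$, and all its members contain $z$. So $x\in M_z$. If moreover $v_0,v_1\in M_z^*$, then $J\cap\supp x$ lies between two sets that differ finitely from $A_z$, so $x\in M_z^*$.

By (\ref{sandwich}), (\ref{dense}), and (\ref{paths}), the set $f^{-1}(z)\cap O$ lies between the connected set $M_z^*\cap O$ and its closure. Therefore
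\begin{equation}\label{locmon}
    f^{-1}(z)\cap O\text{ is connected (possibly empty) for every open ball }O.
\end{equation}
The space $c_0^+(I)$ is an increasing union of balls. So $f$ is monotone and, by (\ref{paths}), each $M_z$ is path-connected. It remains to verify items 1--5.

\emph{Items 1 and 2.} These follow from Lemma \ref{main_lemma}.1, Lemma \ref{main_lemma}.2, and (F1), since $M\subseteq\mathsf N(I)$ and $f^{-1}(z)$ embeds in $\mathsf N(\{B\in\mathcal B: z\in B\}\cup J)$.

\emph{Item 3.} The first statement follows from (F2). Suppose that $Z$ is locally connected, and let $u\in M$ and $W:=M\cap O_\eps(u)$. By (\ref{locmon}), the restriction of $f$ to $W$ is a monotone open map onto the open set $f[W]$. Choose a connected open set $C$ with $f(u)\in C\subseteq f[W]$. By (F2), $W\cap f^{-1}[C]$ is a connected open neighborhood of $u$ inside $W$.

\emph{Item 4.} Let $g$ be a continuous open map from a complete metric space $T$ onto $Z$, and put
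$$
    R:=\{\langle x,u\rangle\in T\times\mathsf N(I): u\in M_{g(x)}\}.
$$
For $k\ge1$ define two subsets of $T\times\mathsf N(I)$:
\begin{itemize}
    \item $\langle x,u\rangle\in G_k$ if $g(x)\in B$ for all $B\in\mathcal B$ with $u(B)\ge 1/k$;
    \item $\langle x,u\rangle\in H_k$ if $B\subseteq g[V]$ for some $B\in\mathcal B(u)$ and some open $V\ni x$ of diameter less than $1/k$.
\end{itemize}
The set $H_k$ is clearly open. The set $G_k$ is open because $\{i: u(i)\ge1/k\}$ is finite and contains $\{i: v(i)\ge1/k\}$ for all $v$ close to $u$. Since $g$ is open, $R\subseteq\bigcap_k(G_k\cap H_k)$. Conversely, let $\langle x,u\rangle$ lie in this intersection. The sets $G_k$ ensure that every member of $\mathcal B(u)$ contains $g(x)$. The sets $H_k$ and the continuity of $g$ ensure that every neighborhood of $g(x)$ contains a member of $\mathcal B(u)$. So $\langle x,u\rangle\in R$. Thus $R$ is a $G_\delta$-set, and it is completely metrizable by Lemma \ref{main_lemma}.1.

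The second projection maps $R$ onto $M$. Note that $u\in M_{g(x)}$ if and only if $f(u)\in[g(x)]$, and that open subsets of $Z$ are unions of classes $[z]$. Hence, for open $V\subseteq T$ and $W\subseteq\mathsf N(I)$, the projection of $R\cap(V\times W)$ equals $W\cap f^{-1}[g[V]]$, which is open in $M$. Now apply (F3).

\emph{Item 5.} Since each $M_z$ is path-connected, it suffices to find, for every tame path $\gamma\colon[0,1]\to Z$, a path $\tilde\gamma$ in $M$ with $\tilde\gamma(t)\in M_{\gamma(t)}$ for all $t$.

Let $\mathcal U$ witness that $\gamma$ is tame. For all $U,U'\in\mathcal U$ choose, when possible, one $B\in\mathcal B$ with $U\subseteq B\subseteq U'$. The chosen sets also contain a local base at every point of $\gamma$. List them without repetitions as $B_0,B_1,\dots$, and for $t\in[0,1]$ put
$$
    \phi_n(t):=\dist\big(t,\ \{2\}\cup([0,1]\setminus\gamma^{-1}[B_n])\big).
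$$
The function $\phi_n\colon[0,1]\to[0,2]$ is $1$-Lipschitz, and $\phi_n(t)>0$ exactly when $\gamma(t)\in B_n$. Being the distance to a closed subset of $\mathbb R$, it takes each positive value at only countably many points.

We choose $c_n\in(0,2^{-n})$ recursively so that the countable sets
$$
    E_n:=\{t: c_n\phi_n(t)\in\mathbb Q^+\}
$$
are pairwise disjoint. This is possible because each point of $E_0\cup\dots\cup E_{n-1}$ rules out only countably many values of $c_n$. Let $\tilde\gamma(t)$ take the value $c_n\phi_n(t)$ at $B_n$ and vanish at all other indices. Then $\tilde\gamma$ is a $1$-Lipschitz map into $\mathsf N(I)$, and $\supp\tilde\gamma(t)=\{B_n:\gamma(t)\in B_n\}$ is a local base at $\gamma(t)$.
\end{proof}

\begin{corr}\label{char}
    For a topological space $Z$ and an infinite cardinal $\kappa$ the following are equivalent:
    \begin{itemize}
        \item[(a)] $Z$ is connected and first-countable, $w(Z)\le\kappa$, and $|Z|\le\kappa^{\aleph_0}$;
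        \item[(b)] $Z$ is a continuous open image of a connected metrizable space of weight at most $\kappa$;
        \item[(c)] $Z$ is a monotone open image of a connected metrizable space of weight at most $\kappa$ and dimension at most $1$.
    \end{itemize}
    If $Z$ is $T_0$, then the condition $|Z|\le\kappa^{\aleph_0}$ can be omitted.
\end{corr}

\begin{proof}
For (a)$\Rightarrow$(c), apply Theorem \ref{main_theorem} with $|\mathcal B|\le\kappa$ and $\lambda=\kappa$; in the $T_0$ case this does not use the bound on $|Z|$. The implication (c)$\Rightarrow$(b) is trivial. For (b)$\Rightarrow$(a), recall that continuous open maps preserve connectedness and first countability and do not raise weight, and that a metrizable space of weight at most $\kappa$ has at most $\kappa^{\aleph_0}$ points.
\end{proof}

So the bound on the weight is optimal. So is the bound on the dimension, since a connected metrizable space with more than one point is not zero-dimensional.

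\begin{corr}
    Let $Z$ be a connected $T_0$ space.
    \begin{itemize}
        \item[1.] If $Z$ is second-countable, then it is a monotone open image of a connected subset of $\mathbb R^3$ of dimension at most $1$. If $Z$ is quasi-Polish, this subset can be chosen to be $G_\delta$.
        \item[2.] If $Z$ has a point-countable base, then it is an image of a connected metrizable space $M$ with $\dim M\le1$ and $w(M)=w(Z)$ under a monotone open map with separable fibers. If $Z$ is also path-connected, then $M$ can be chosen path-connected.
    \end{itemize}
\end{corr}

\begin{proof}
(1) Apply Theorem \ref{main_theorem} with a countable $\mathcal B$ and $\lambda=\aleph_0$. By the Menger--N\"obeling theorem, a separable metrizable space of dimension at most $1$ embeds in $\mathbb R^3$. Quasi-Polish spaces are continuous open images of $\omega^\omega$ \cite{Bre}, so item 4 of the theorem applies to them.

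(2) Every base contains a base of size at most $w(Z)$. Apply Theorem \ref{main_theorem} to a point-countable base $\mathcal B$ of this size, with $\lambda=\aleph_0$. The image of a path is separable, so it meets only countably many members of $\mathcal B$. Hence all paths in $Z$ are tame.
\end{proof}

\begin{corr}\label{pathchar}
    A first-countable space is a continuous open image of a path-connected metrizable space if and only if any two of its points are joined by a tame path.
\end{corr}

\begin{proof}
Sufficiency follows from Theorem \ref{main_theorem}.5. For necessity, note that every path in a metrizable space is tame (use rational balls centered in a countable dense subset of the path), and that continuous open maps send tame paths to tame paths.
\end{proof}

The next space is a standard type of resolution of the interval, similar to the Alexandroff square.

\begin{exam}\label{comb}
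\emph{There is a path-connected first-countable compact Hausdorff space that is not a continuous open image of a path-connected metrizable space.}

Let $Z:=[0,1]^2$. Each set $\{x\}\times(0,1]$ is declared open and keeps its usual topology. The basic neighborhoods of $\langle x,0\rangle$ are the sets
$$
    U(x,\eps):=\{\langle y,t\rangle\in Z:|y-x|<\eps\}\setminus(\{x\}\times[\eps,1]),\qquad 0<\eps<1.
$$
This space is Hausdorff and first-countable. The bottom segment $[0,1]\times\{0\}$ and all vertical segments carry their usual topologies, so $Z$ is path-connected. It is compact, because finitely many sets $U(x,\eps)$ that cover the bottom segment cover all but finitely many vertical segments.

For $0<x<1$ the open sets $[0,x)\times[0,1]$, $\{x\}\times(0,1]$, and $(x,1]\times[0,1]$ partition $Z\setminus\{\langle x,0\rangle\}$. So every path from $\langle0,0\rangle$ to $\langle1,0\rangle$ covers the bottom segment. Suppose that such a path is tame. Then there are an open set $U$ and an uncountable $X\subseteq[0,1]$ such that $\langle x,0\rangle\in U$ and $\langle x,1\rangle\notin U$ for all $x\in X$. Take a non-isolated point $x$ of $X$ and $\eps$ with $U(x,\eps)\subseteq U$. Then $\langle y,1\rangle\in U$ for some $y\in X$, a contradiction. Now apply Corollary \ref{pathchar}.
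\end{exam}

\section{The proof for closed maps}

A \emph{Lashnev space} is a continuous closed image of a metrizable space. To treat these spaces, we first replace each fiber of a given map by the set of compactly supported probability measures on it. Measures on fibers are a familiar tool in the theory of open and Milyutin maps; see, for example, \cite{Val}. The point needed here is that this operation also preserves closedness. We present it without measure theory.

\begin{lemm}\label{convex}
    Let $g$ be a continuous map from a metrizable space $T$ onto a space $Z$. Then there are a metrizable space $P$ and a monotone map $h\colon P\to Z$ with the following properties.
    \begin{itemize}
        \item[1.] $w(P)\le w(T)$. If $g^{-1}(z)$ is separable or compact, then so is $h^{-1}(z)$.
        \item[2.] If $g$ is quotient or hereditarily quotient, then so is $h$.
        \item[3.] If $g$ is open, then so is $h$.
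        \item[4.] If $g$ is closed, then so is $h$.
    \end{itemize}
\end{lemm}

\begin{proof}
Fix a compatible metric $d\le1$ on $T$, and let $L$ be the set of all $1$-Lipschitz functions $T\to[0,1]$. The formula $\delta(x)(\phi):=\phi(x)$ defines an isometric embedding $\delta$ of $T$ into the Banach space $\ell_\infty(L)$. For a nonempty compact $K\subseteq T$, let $\mathsf P(K)$ be the closed convex hull of $\delta[K]$. It is compact by Mazur's theorem, and
\begin{equation}\label{minmax}
    \min_K\phi\le m(\phi)\le\max_K\phi\quad\text{for all }m\in\mathsf P(K)\text{ and }\phi\in L.
\end{equation}
For $z\in Z$ put
$$
    P_z:=\bigcup\{\mathsf P(K): K\subseteq g^{-1}(z)\text{ is nonempty and compact}\}.
$$
This is a directed union of convex sets, so it is convex. If $K$ and $K'$ are disjoint, then (\ref{minmax}) with $\phi=d(\cdot,K)$ shows that $\mathsf P(K)\cap\mathsf P(K')=\varnothing$. Hence the sets $P_z$ are pairwise disjoint. Let $P:=\bigcup_{z\in Z}P_z$, and let $h$ send $P_z$ to $z$. Then $h\circ\delta=g$.

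Let $U$ be a proper open subset of $Z$ and $\phi:=d(\cdot,T\setminus g^{-1}[U])$. By (\ref{minmax}) we have $h^{-1}[U]=\{m\in P: m(\phi)>0\}$. So $h$ is continuous, and therefore monotone.

(1) The sets $P$ and $P_z$ lie in the closed convex hulls of $\delta[T]$ and $\delta[g^{-1}(z)]$ respectively, and taking a closed convex hull does not raise the weight. If $g^{-1}(z)$ is compact, then $P_z=\mathsf P(g^{-1}(z))$.

(2) If $h^{-1}[U]$ is open, then so is $g^{-1}[U]=\delta^{-1}[h^{-1}[U]]$. The same argument applies over every subspace of $Z$.

(3) Let $m\in P_z$ and $\eps>0$. Choose a convex combination $\sum_{k\le n}t_k\delta(x_k)$, with all $x_k\in g^{-1}(z)$, at distance less than $\eps/2$ from $m$. Let $V_k$ be the open $\eps/2$-ball around $x_k$. Then $U:=\bigcap_{k\le n}g[V_k]$ is a neighborhood of $z$. For $y\in U$ pick $y_k\in V_k\cap g^{-1}(y)$. The point $\sum_{k\le n}t_k\delta(y_k)$ belongs to $P_y$ and lies at distance less than $\eps$ from $m$. So the image of the $\eps$-ball around $m$ in $P$ contains $U$.

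(4) As a continuous closed image of a metrizable space, $Z$ is Hausdorff and Fr\'echet. Suppose that $A$ is closed in $P$ and $z\in\overline{h[A]}\setminus h[A]$. Choose $z_n\in h[A]$ converging to $z$, compact sets $K_n\subseteq g^{-1}(z_n)$, and points $m_n\in A\cap\mathsf P(K_n)$. We claim that
\begin{equation}\label{subseq}
    \begin{gathered}
    \text{if $n_0<n_1<\dots$ and $x_k\in K_{n_k}$ for all $k$,}\\
    \text{then some subsequence of $\langle x_k\rangle$ converges to a point of $g^{-1}(z)$.}
    \end{gathered}
\end{equation}
If there were no convergent subsequence, the set $\{x_k: k\in\omega\}$ would be closed. Its image $\{z_{n_k}: k\in\omega\}$ would then be closed too, although it omits its limit point $z$. The limit of a convergent subsequence is mapped to $z$ because $Z$ is Hausdorff. This proves (\ref{subseq}).

By (\ref{subseq}) and the compactness of the sets $K_n$, every sequence in $\bigcup_nK_n$ has a subsequence that converges in $T$. So $\overline{\bigcup_nK_n}$ is compact, and hence so is
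$$
    K:=g^{-1}(z)\cap\overline{\textstyle\bigcup_nK_n}.
$$
Again by (\ref{subseq}), $K$ is nonempty and $\eps_n:=\max_{x\in K_n}d(x,K)$ tends to $0$. The function $\dist(\cdot,\mathsf P(K))$ is convex and continuous, and it is at most $\eps_n$ on $\delta[K_n]$. Therefore $\dist(m_n,\mathsf P(K))\le\eps_n$. Since $\mathsf P(K)$ is compact, a subsequence of $\langle m_n\rangle$ converges to some $m\in\mathsf P(K)\subseteq P_z$. Then $m\in A$ and $z\in h[A]$, a contradiction.
\end{proof}

To lower the dimension we use a theorem of Wilson \cite{Wil}: \emph{every Peano continuum is a monotone open image of the Menger curve.} The next lemma transfers it to metrizable spaces by a standard pullback argument in the spirit of Kat\v{e}tov and Pasynkov. We claim no novelty for this lemma.

\begin{lemm}\label{curve}
    For every metrizable space $P$ there are a metrizable space $M$ with $\dim M\le1$ and $w(M)\le w(P)$ and a monotone, open, and perfect map $r\colon M\to P$.
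\end{lemm}

\begin{proof}
Let $p\colon\mu\to[0,1]^\omega$ be a monotone open map from the Menger curve onto the Hilbert cube. Let $\bigcup_{n\in\omega}\mathcal V_n$ be a base of $P$ such that each $\mathcal V_n$ is discrete. Choose a continuous $e\colon P\to[0,1]^\omega$ such that $e(x)_n>0$ exactly when $x\in\bigcup\mathcal V_n$. Put
$$
    M:=\{\langle x,a\rangle\in P\times\mu: e(x)=p(a)\},\qquad r(x,a):=x.
$$
Then $w(M)\le w(P)$. The map $r$ is perfect because $M$ is closed in $P\times\mu$ and $\mu$ is compact. It is monotone because $r^{-1}(x)=\{x\}\times p^{-1}(e(x))$. It is open because $r[M\cap(V\times O)]=V\cap e^{-1}[p[O]]$.

By (F1), $\mu$ is a union of two zero-dimensional sets. So it suffices to show that $M_A:=M\cap(P\times A)$ has dimension at most $0$ whenever $A\subseteq\mu$ is zero-dimensional. Let $\mathcal O$ be a countable base of clopen subsets of $A$. For each pair $n\in\omega$, $O\in\mathcal O$ such that $p(a)_n>0$ for all $a\in O$, put
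$$
    \mathcal W(n,O):=\{M\cap(V\times O): V\in\mathcal V_n\}.
$$
This is a partition of the clopen subset $M\cap(P\times O)$ of $M_A$ into open sets. Hence it is a discrete family of clopen subsets of $M_A$.

These countably many families form a base of $M_A$. Indeed, if $\langle x,a\rangle\in M_A$ and $x\in V\in\mathcal V_n$, then $p(a)_n=e(x)_n>0$. So $\mathcal W(n,O)$ is defined for all sufficiently small $O\in\mathcal O$ containing $a$, and it contains $M\cap(V\times O)$. Now apply (F1).
\end{proof}

\begin{teo}\label{second_theorem}
    Let $g$ be a continuous map from a metrizable space $T$ onto a space $Z$. Then there are a metrizable space $M$ with $\dim M\le1$ and $w(M)\le w(T)$ and a monotone map $f\colon M\to Z$ that has each of the following properties possessed by $g$: being quotient, hereditarily quotient, open, or closed; having compact fibers; having separable fibers. If $g$ is quotient and $Z$ is connected, then $M$ is connected.
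\end{teo}

\begin{proof}
Take $h\colon P\to Z$ from Lemma \ref{convex} and $r\colon M\to P$ from Lemma \ref{curve}, and let $f:=h\circ r$. The fiber $f^{-1}(z)=r^{-1}[h^{-1}(z)]$ is connected by (F2). It is a closed subset of $h^{-1}(z)\times\mu$, so it is compact or separable whenever $h^{-1}(z)$ is. Since $r$ is an open and closed surjection, the other four properties pass from $h$ to $f$. The last statement follows from (F2).
\end{proof}

Applying Theorem \ref{second_theorem} to a closed map, we answer the question from \cite{Smol}.

\begin{corr}
    A space is a connected Lashnev space if and only if it is a monotone closed image of a connected metrizable space of dimension at most $1$.
\end{corr}

We do not know whether Theorem \ref{main_theorem}.3 has a full analogue for closed maps.

\begin{ques}
    Is every connected, locally connected Lashnev space a continuous closed image of a connected, locally connected metrizable space?
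\end{ques}

\begin{thebibliography}{99}

\bibitem{BVW1} T.~Banakh, M.~Vovk, M.~R.~W\'ojcik, \emph{Connected economically metrizable spaces}, Fund. Math. 212 (2011), 145--173; arXiv:0901.0236.

\bibitem{BVW2} T.~Banakh, M.~Vovk, M.~R.~W\'ojcik, \emph{Connected, not separably connected complete metric spaces}, arXiv:0903.4768.

\bibitem{Bre} M.~de Brecht, \emph{Quasi-Polish spaces}, Ann. Pure Appl. Logic 164 (2013), 356--381.

\bibitem{eng} R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{Fed} A.~Fedeli, A.~Le Donne, \emph{On good connected preimages}, Topology Appl. 125 (2002), 489--496.

\bibitem{Han} S.~Hanai, \emph{On open mappings, II}, Proc. Japan Acad. 37 (1961), 233--238.

\bibitem{Haus} F.~Hausdorff, \emph{\"Uber innere Abbildungen}, Fund. Math. 23 (1934), 279--291.

\bibitem{Mich} E.~Michael, \emph{On representing spaces as images of metrizable and related spaces}, General Topology Appl. 1 (1971), 329--343.

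\bibitem{Pon} V.~I.~Ponomarev, \emph{Axioms of countability and continuous mappings}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 8 (1960), 127--134.

\bibitem{Smol} V.~Smolin, \emph{Every $T_1$ connected first-countable space is a continuous open image of a connected metrizable space}, arXiv:2404.00580.

\bibitem{Tkach} V.~V.~Tkachuk, \emph{When do connected spaces have nice connected preimages?}, Proc. Amer. Math. Soc. 126 (1998), 3437--3446.

\bibitem{Val} V.~Valov, \emph{Probability measures and Milyutin maps between metric spaces}, arXiv:0801.1721.

\bibitem{Wil} D.~C.~Wilson, \emph{Open mappings of the universal curve onto continuous curves}, Trans. Amer. Math. Soc. 168 (1972), 497--515.

\end{thebibliography}

\end{document}
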